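\documentclass[a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\KG}{K45(\mathbf{G})}
\newcommand{\SG}{S5(\mathbf{G})}
\newcommand{\m}{\mathfrak{M}}
\newcommand{\di}{\Diamond}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\poly}{\mathrm{poly}}

\title{All finitely axiomatizable extensions of the\\ G\"odel modal logic K45 are decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In \emph{possibilistic logic} \cite{DLP} the beliefs of an agent are described by a distribution $\pi\colon W\to[0,1]$, which says how plausible each world is. When propositions are evaluated in G\"odel logic, $\pi$ gives rise to two modal operators,
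\[
\Box\varphi=\inf_{w\in W}\{\pi(w)\Rightarrow e(w,\varphi)\},\qquad
\di\varphi=\sup_{w\in W}\{\min(\pi(w),e(w,\varphi))\}.
\]
Rodr\'iguez, Tuyt, Esteva and Godo \cite{RTEG} proved that this semantics is axiomatized by $\KG$, the transitive and Euclidean extension of the bi-modal G\"odel logic of \cite{CR}. They proved the same for normalized distributions and $KD45(\mathbf G)$, and deduced that these two logics are decidable.

In the classical case the corresponding semantics controls all axiomatic extensions at once. Every normal extension of K45, and even of K5, is finitely axiomatizable, has the finite model property and is decidable \cite{Nagle,NT}. All these logics are in coNP \cite{HR}.

Over G\"odel logic, as far as we know, only particular extensions have been treated. Besides the two logics above, coNP-completeness is known for fuzzy and crisp S5 over various sets of truth values, and hence for the one-variable fragments of various intermediate predicate logics \cite{CMRR17,CMRT}. On the algebraic side, the varieties of monadic G\"odel algebras of bounded height or width are locally finite \cite{CCDR}. All these results rest on finite models of some kind.

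We ask how much of the classical theorem survives for arbitrary extensions. The finite model method does not survive, and there are continuum many Kripke incomplete extensions (Proposition~\ref{wild}). Decidability does. We prove the following.
\begin{enumerate}
\item Every axiomatic extension of $\KG$ is complete for a class of \emph{regular} possibilistic models. These may be infinite, but they have finite descriptions (Theorem~\ref{complete}).
\item \emph{Every finitely axiomatizable extension of $\KG$ is decidable.} In fact a single algorithm decides, given $\alpha$ and $\varphi$, whether $\varphi$ is derivable from the axiom schema $\alpha$. This problem is in co-2NEXPTIME (Theorem~\ref{main}).
\item Some finitely axiomatizable extension of $\SG$ is coNEXPTIME-hard, so the classical coNP bound fails (Theorem~\ref{hard}).
\end{enumerate}
In particular, the second result covers all finitely axiomatizable extensions of monadic intuitionistic logic MIPC that contain the prelinearity axiom.

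The proof reads truth values as moments of time, so that a G\"odel formula becomes a stopping rule. Starting from an arbitrary countermodel, we postpone the values of the variables to a sparse set of moments. The postponement is a limit of substitutions, and so it preserves every axiom. Ramsey's theorem then makes the sparse set uniform, much as in Ramsey's original application \cite{Ramsey}. Finitely described infinite countermodels were used in a similar role by Zakharyaschev and Alekseev \cite{ZA}, for the extensions of K4.3.

Section~\ref{sec:prel} recalls G\"odel logic and $\KG$. Section~\ref{sec:ext} gives a semantics for arbitrary extensions, and Section~\ref{sec:reg} reduces it to regular models. Section~\ref{sec:dec} contains the decision procedure and the lower bound, and Section~\ref{sec:concl} lists open problems. Four technical claims are proved in the appendix.

\section{Preliminaries on propositional and modal G\"odel logic}\label{sec:prel}

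Let $D$ be a chain with endpoints $0<1$. The connectives $\wedge,\vee,\to,\bot$ are interpreted in $D$ by $\min,\max,\Rightarrow,0$, where $x\Rightarrow y$ is $1$ if $x\le y$ and is $y$ otherwise. We define $\neg,\top,\leftrightarrow$ as usual, and put
\[
s\prec u\ :=\ (u\to s)\to u .
\]
This formula has value $1$ if $s<u$, and value $u$ otherwise.

Fix a set $V$ of $k\geq1$ variables and a set $C$ of \emph{constants} with $\{0,1\}\subseteq C\subseteq D$. The letters $G,H$ denote finite subsets of $C$, to which $0$ and $1$ are tacitly added. A \emph{polynomial over $G$} is a propositional formula built from $V$ and the constants in $G$.

Let $a\colon V\to D$ and $z\in a[V]\cup G$. Group the variables and the members of $G$ of value at most $z$ into classes of equal value, and list the classes in increasing order. This list is the \emph{$G$-history of $a$ at $z$}. The history at $1$ is the \emph{$G$-type} of $a$. A \emph{stopping rule} is a set of $G$-histories containing all $G$-types. It maps $a$ to the first $z$ at which the history of $a$ belongs to the set. The next lemma is a version of the known description of G\"odel functions \cite{Gerla}. We shall use it without further mention.

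\begin{lemma}\label{stop}
Polynomials over $G$ and stopping rules over $G$ define the same functions.
\end{lemma}

\begin{proof}
By induction on a polynomial $t$, the history of $a$ at $z$ determines whether $t(a)\le z$ and, if so, which listed class has the value $t(a)$. For implication and $z<1$, note that $(t_1\to t_2)(a)\le z$ iff $t_2(a)\le z$ and $t_2(a)<t_1(a)$. So $t$ is given by a stopping rule.

Conversely, let $h=(X_0,\dots,X_j)$ be a history that is not a type, and pick $s_i\in X_i$. Let $\varepsilon_h$ be the conjunction of all $u\leftrightarrow s_i$ with $u\in X_i$, all $s_{i-1}\prec s_i$, and all $s_j\prec u$ with $u$ not listed in $h$. If $h$ is a history of $a$, then $\varepsilon_h(a)=1$. If $\varepsilon_h(a)>s_j(a)$, downward induction on $i$ shows that $h$ is a history of $a$. Hence $t_h:=\varepsilon_h\to s_j$ stops at $h$ if $h$ occurs, and has value $1$ otherwise. Every stopping rule is a meet of polynomials $t_h$.
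\end{proof}

The logic $\KG$ extends G\"odel logic by necessitation and the schemata\footnote{The list in the arXiv version of \cite{RTEG} omits $\neg\di\bot$. This axiom belongs to the system of \cite{CR} and is used in the proofs of \cite{RTEG}.}
\[
\begin{array}{lll}
\Box(\varphi\to\psi)\to(\Box\varphi\to\Box\psi), & \di(\varphi\vee\psi)\to(\di\varphi\vee\di\psi), & \neg\di\bot,\\
\Box(\varphi\to\psi)\to(\di\varphi\to\di\psi), & (\di\varphi\to\Box\psi)\to\Box(\varphi\to\psi), &\\
\Box\varphi\to\Box\Box\varphi,\quad \di\di\varphi\to\di\varphi, & \di\Box\varphi\to\Box\varphi,\quad \di\varphi\to\Box\di\varphi. &
\end{array}
\]
A \emph{possibilistic model} is a triple $\langle W,\pi,e\rangle$ with values in $[0,1]$, evaluated as in the introduction.

\begin{theorem}[{\cite{RTEG}}]\label{rteg}
If $\Gamma$ is finite and $\bigwedge\Gamma\to\varphi$ is not a theorem of $\KG$, then some world of some possibilistic model gives value $1$ to every member of $\Gamma$ and a value below $1$ to $\varphi$.
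\end{theorem}

\section{Axiomatic extensions of $\KG$}\label{sec:ext}

An \emph{(axiomatic) extension} is a set of formulas containing $\KG$ and closed under modus ponens, necessitation and substitution. We write $L\oplus\alpha$ for the least extension containing $L$ and $\alpha$. Every finitely axiomatizable extension has the form $\KG\oplus\alpha$. The logic $\SG$ is obtained by adding $\Box p\to p$ and $p\to\di p$, and it coincides with MIPC plus prelinearity \cite{CR}. Its crisp version is $\SG^{C}=\SG\oplus\Box(p\vee\di q)\to(\Box p\vee\di q)$.

The following semantics rounds modal values to a set of constants. The idea comes from \cite{CMRR13}, and it is used with finite sets of constants in \cite{RTEG}.

\begin{definition}
A \emph{general model} is a tuple $\m=\langle D,C,W,W_0,\pi,e\rangle$, where $D$ and $C$ are as above, $W_0\subseteq W$ is a non-empty set of \emph{designated} worlds, $\pi\colon W\to D$, and $e(w)\colon V\to D$ for each $w\in W$. Formulas in $V$ with constants from $C$ are evaluated by
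\begin{align*}
\Box\psi&=\max\{c\in C: c\wedge\pi(w)\le e(w,\psi)\text{ for all }w\in W\},\\
\di\psi&=\min\{c\in C:\pi(w)\wedge e(w,\psi)\le c\text{ for all }w\in W\}.
\end{align*}
The model is \emph{total} if these values always exist. A total model \emph{validates} $\alpha(q_1,\dots,q_m)$ if, for all polynomials $t_1,\dots,t_m$, the formula $(\alpha\wedge\Box\alpha)(t_1,\dots,t_m)$ has value $1$ at every designated world.
\end{definition}

A modal subformula can be replaced by its value. So it suffices to check totality on polynomials, and in a total model every formula is equivalent to a polynomial.

\begin{lemma}\label{sound}
The set $Log(\m)$ of formulas validated by a total model $\m$ is an extension.
\end{lemma}

\begin{proof}
The axioms have value $1$ at all worlds. Those in the first row are immediate. If $c=\Box(\varphi\to\psi)$, then $\pi\wedge\varphi\le c\to\di\psi$ everywhere, so $\di\varphi\le c\to\di\psi$. If $c=\di\varphi\to\Box\psi$, then $c\wedge\pi\wedge\varphi\le\Box\psi\wedge\pi\le\psi$ everywhere, so $c\le\Box(\varphi\to\psi)$. The last row follows from $\di c\le c\le\Box c$ for $c\in C$. Closure under the rules is clear from the definition.
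\end{proof}

The \emph{$G$-profile} of a world $w$ records all order relations between the values $e(w,p)$, the value $\pi(w)$ and the members of $G$, and also whether $w$ is designated. The sets of worlds with a given profile form a basis of clopen sets for a topology on $W$. We call $\m$ \emph{compact} if this topology is compact.

\begin{lemma}\label{start}
Let $L$ be an extension and let $\varphi\notin L$ have its variables in $V$. There is a compact total model with $C$ countable that validates $L$ and gives $\varphi$ a value below $1$ at a designated world.
\end{lemma}

\begin{proof}
Enumerate the members of $L$ with variables in $V$ as $\gamma_0,\gamma_1,\dots$, and apply Theorem~\ref{rteg} to each set $\{\gamma_0,\dots,\gamma_n\}$. Regard the resulting pointed models as two-sorted structures with a function for each formula, and take a non-principal ultraproduct. Designate its distinguished world. Let $C$ consist of $0$, $1$ and the values of the formulas $\Box\psi$ and $\di\psi$.

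By \L o\'s's theorem these values are still the appropriate infima and suprema. Every constant is the value of a formula. Hence the model is total, validates $L$ and refutes $\varphi$. It is compact because the ultraproduct is $\aleph_1$-saturated.
\end{proof}

We need one device for writing axioms. Let $\chi,\mu_1,\dots,\mu_s$ be formulas. Let $h$ be an order type of $\bot,\mu_1,\dots,\mu_s$ with greatest member $\mu$, and build $\varepsilon_h$ from these formulas as in Lemma~\ref{stop}. Then $(\Box\chi\wedge\varepsilon_h)\to\mu$ has a value below $1$ exactly when the $\mu_i$ have type $h$ and $\Box\chi$ exceeds all of them. If $\Phi$ is a condition on the order of the $\mu_i$, the conjunction of these formulas over all $h$ satisfying $\Phi$ is said to \emph{forbid $\Phi$ under $\chi$}.

Call an extension \emph{Kripke complete} if it is the logic of a class of fuzzy Kripke frames, each taken with all evaluations in some closed set of truth values.

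\begin{proposition}\label{wild}
\begin{enumerate}
\item[(i)] $\SG^C$ has continuum many Kripke incomplete extensions. In particular, it has undecidable extensions.
\item[(ii)] The logic $L=\SG^C\oplus\Box(\Box p\prec p)\to\Box p$ is not complete for general models with $C$ finite.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For $n\ge1$ let $\m_n$ have one world, with $\pi=1$, and $n+4$ constants. Let the open intervals between consecutive constants contain $2,1,\dots,1,2,0$ elements of $D$, in this order, and let each of these elements be the value of a variable $q_i$. Here $\Box$ rounds down and $\di$ rounds up. Let $\beta_n$ forbid, under $\top$, the order type that the $q_i,\Box q_i,\di q_i$ have in $\m_n$. Then $\m_j$ refutes $\beta_n$ iff it has $n+2$ consecutive non-empty intervals of which the first and last have two elements, that is, iff $j=n$. So the logics $\bigcap_{n\in S}Log(\m_n)$, for $S\neq\emptyset$, are distinct.

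They all contain $\SG^C$ and $\Box(p\vee q)\to(\Box p\vee\Box q)$, and omit $p\to\Box p$. On a reflexive frame the former formula forces $R(w,w')=0$ for $w\ne w'$, and then $p\to\Box p$ is valid.

(ii) Let $\varphi=\Box(p\prec\di p)\to\di p$. Take $W=W_0=\omega$, $\pi=1$ and $e(n,p)=\frac12-\frac1{n+2}$, and let $D=C$ consist of these values, $\frac12$ and $1$. This model validates $L$, since $D$ is well ordered, and it refutes $\varphi$.

Suppose that $\varphi(t)$ fails in a model of $L$ with $C$ finite, and put $c=\di t$. Then $c<1$, and $t<c$ wherever $\pi>c$. Also $c>0$, since $\Box\bot=0$. Let $c'$ be the predecessor of $c$. The polynomial $u=t\vee(t\to c')$ exceeds $c'$ everywhere, so the new axiom gives $\Box u\ge c$. Hence $t\le c'$ wherever $\pi>c$, and $\Box((t\to c')\vee c)=1$. The crispness axiom gives $\Box(t\to c')=1$. So $\di t\le c'$, a contradiction.
\end{proof}

\section{Regular possibilistic semantics and completeness}\label{sec:reg}

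\begin{definition}
The \emph{trace} of a general model is the structure $\langle C,<,0,1,(R_\tau)_\tau\rangle$. Here $\tau$ ranges over the finitely many forms of a profile over $2k+2$ constants, and $R_\tau(\bar c)$ says that some world has profile $\tau$ over $\bar c$. A total model is \emph{regular} if its trace is first-order interpretable in $\langle\omega,<\rangle$.
\end{definition}

A $G$-profile is determined by its restriction to the members of $G$ nearest to its $k+1$ coordinates. So the trace determines which $G$-profiles occur, for every finite $G$.

In this section we fix an extension $L$, a formula $\varphi\notin L$, a model $\m$ as in Lemma~\ref{start}, and an enumeration $c_0,c_1,\dots$ of $C$, possibly with repetitions. We shall turn $\m$ into a regular model.

\paragraph{Positions and events.}
A \emph{cut} is a non-empty proper initial segment of $C$. Constants and cuts together are called \emph{positions}. They form a complete chain $\widehat C$, in which $c^-$ and $c^+$ denote the cuts immediately below and above $c$. A cut is a \emph{left limit} if it is not of the form $c^+$, and a \emph{right limit} if it is not of the form $c^-$.

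The order topology on $\widehat C$ is compact and metrizable. Constants are isolated, and the clopen sets are the finite unions of intervals with endpoints in $C$. Each $z\in D$ has a position $\pos z$, which is $z$ itself or the cut determined by $z$. If the positions of a subset of $D$ have a least member $y$, then that subset has a greatest lower bound among the constants iff $y$ is not a left limit.

The \emph{events} of a world $w$ are the distinct values $w_1<\dots<w_j$ below $1$ of its variables. We put $w_{j+1}=\dots=w_k=1$. The maps $w\mapsto\pos w_i$ are continuous.

\paragraph{Marks and slots.}
For each $i\le k$ we create some positions called \emph{$i$-marks} and some constants called \emph{$i$-slots}. Roughly, an $i$-th event will stay where it is if it lies on an $i$-mark, and will otherwise be postponed to an $i$-slot. Postponing an event beyond $\pi(w)$ hides it from $\Box$. The marks protect enough events for all values $\Box t$ to exist afterwards.

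The \emph{range} of a mark is the set of those $i$ for which it is an $i$-mark. Marks and slots are created by \emph{tasks}, each of which has an interval $J\subseteq[1,k]$. The \emph{constants of a task} are its slots and all $c$ such that it marks $c^-$, $c$ or $c^+$.

The \emph{initial task} has $J=[1,k]$. Let $F$ consist of $0$, $1$ and the values of the modal subformulas of $\varphi$. For all $i$ and all $c\in F$, the positions $c$ and $c^+$ (if $c<1$) become $i$-marks. For consecutive $c<c'$ in $F$, try $k$ times to remove the greatest element of $C\cap(c,c')$.
\begin{itemize}
\item Suppose that this succeeds, and removes $s_1<\dots<s_k$. Then $s_i$ becomes an $i$-slot, and all positions in $(s_i,c')$ become $i$-marks.
\item Otherwise let $\lambda$ be the cut just below the removed elements, or just below $c'$ if there are none. It is $c^+$ or a left limit. All positions in $[\lambda,c')$ become $i$-marks for all $i$.
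\end{itemize}

At each \emph{stage} $n=0,1,\dots$ we then perform, one after another, the finitely many tasks specified by the following data:
\begin{itemize}
\item a mark $\lambda$ created before stage $n$, and a side, left or right, on which $\lambda$ is a limit;
\item an interval $J=[i,l]$ contained in the range of $\lambda$;
\item if the side is left, a \emph{query}. The query names a set $H$ of at most $2k$ constants of tasks which were performed before stage $n$ and whose intervals begin before $i$. It prescribes which variables make up each of the first $l$ events, and how the first $i-1$ events compare with the members of $H$.
\end{itemize}
Such a task is performed in three steps.
\begin{enumerate}
\item Choose $d\in C$ on the given side of $\lambda$, so close to $\lambda$ that none of $c_0,\dots,c_n$, and no mark or slot created so far, lies strictly between $d$ and $\lambda$.
\item If the side is left, consider the clopen set of worlds $w$ that satisfy the query and have $d<w_i$ and $w_l<\pi(w)$. If it contains a world with $\pos w_l\le\lambda$, \emph{select} a world $v$ in it with $\pos v_l$ least. Make $\pos v_j$ a $j$-mark for each $j\in J$.
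\item For each $j\in J$ choose a $j$-slot strictly between $d$ and $\lambda$. These slots are to be distinct, and to lie above the marks created in step 2.
\end{enumerate}
In step 2, $\pos v_l$ is not a left limit. Indeed, there is a stopping rule $u$ that returns $w_l$ if $w$ satisfies the query and $d<w_i$, and returns $1$ otherwise. Then $\pos v_l$ is the least position of $\pi\Rightarrow u$, and $\Box u$ exists in $\m$. Consequently $\pos v_l<\lambda$, so step 3 is possible. Moreover, \emph{no left limit marked by this task has $l$ in its range}. Note also that different tasks create different positions.

A non-initial task \emph{depends} on the task that created $\lambda$ and on the tasks named in its query. Its \emph{support} is the set consisting of its stage and the members of the supports of the tasks it depends on. The initial task has empty support.

\begin{lemma}\label{depth}
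A chain of dependencies contains at most $2k^2$ non-initial tasks. Hence supports have bounded size, and boundedly many tasks have any given support.
\end{lemma}

\begin{proof}
Order the triples $(i,-l,\text{side})$ lexicographically, with left before right. The tasks named in a query have smaller $i$. If $\lambda$ is not initial, it was created by a left task with an interval $[i',l']\supseteq[i,l]$, and $l'>l$ whenever $\lambda$ is a left limit. So the triple decreases along dependencies between non-initial tasks. Finally, a task is determined by its stage, at most $2k+1$ tasks on which it depends, and a bounded amount of further data.
\end{proof}

Now let $I\subseteq\omega$ be any infinite set, and retain only the tasks whose support is contained in $I$. Let $M_i$ and $S_i$ be the sets of their $i$-marks and $i$-slots, and put $T_i=M_i\cup S_i$. Let $P_i$ be the set of constants of the retained tasks whose intervals begin at or before $i$. By construction,
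\begin{equation}\label{disj}
S_{i-1}\cap T_i=\emptyset\qquad(1<i\le k).
\end{equation}

\begin{lemma}\label{rho}
The set $T_i$ is closed, and each $\lambda\in M_i$ is approached by $S_i$ from every side on which it is a limit. There is a continuous map $\rho_i\colon\widehat C\to T_i$ such that:
\begin{enumerate}
\item[(a)] $\rho_i(y)=y$ for $y\in M_i$, and $y\le\rho_i(y)\in S_i$ for $y\notin M_i$;
\item[(b)] $y$ and $\rho_i(y)$ compare in the same way with the members of $F$;
\item[(c)] the preimage of a clopen set is a finite union of intervals with endpoints in $P_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The positions created by a task of stage $n$ compare with $c_0,\dots,c_n$ exactly as its cut $\lambda$ does. This gives the statement about $S_i$, since there are retained tasks for $\lambda$ at all large stages $n\in I$.

Let distinct $y_0,y_1,\ldots\in T_i$ converge to $y$. By Lemma~\ref{depth} we may assume that their tasks have the same dependency depth. We show by induction on this depth that $y\in M_i$. The stages of these tasks tend to infinity, so their cuts $\lambda_0,\lambda_1,\ldots\in M_i$ also converge to $y$. Either one of them equals $y$, or infinitely many are distinct and the induction hypothesis applies. So $T_i$ is closed.

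For $y\notin M_i$ let $b(y)$ be the least member of $T_i$ with $b(y)\ge y$. If $b(y)\in S_i$, put $\rho_i(y)=b(y)$. Otherwise $b(y)$ is a mark above $y$. It is not initial, because every initial $i$-mark except $0$ is a left limit or has its immediate predecessor in $T_i$. In this case let $\rho_i(y)$ be the $i$-slot of the task that created $b(y)$. Together with $\rho_i(y)=y$ on $M_i$, this gives (a).

For (b), note that $c^-\in M_i$ for $0<c\in F$, and that no member of $F$ lies between the positions created by one non-initial task.

The map $\rho_i$ is locally constant outside $M_i$. Suppose that $y$ tends to a cut $\lambda\in M_i$ through positions outside $M_i$. Then $b(y)$ tends to $\lambda$ and differs from it, because $S_i$ approaches $\lambda$. So the stage of $b(y)$ tends to infinity, and $\rho_i(y)$ tends to $\lambda$. Thus $\rho_i$ is continuous.

Finally, if $c\notin P_i$, then none of $c^-,c,c^+$ lies in $T_i$, and $\rho_i$ takes the same value on all three. So $c$ is not needed as an endpoint in (c).
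\end{proof}

\paragraph{The postponed model.}
For a world $w$ put $w_0^*=0$, and for $i=1,\dots,k$ put
\[
z_i=\max(w_i,w_{i-1}^*),\qquad
w_i^*=\begin{cases}z_i&\text{if }\pos z_i\in M_i,\\ \rho_i(\pos z_i)&\text{otherwise.}\end{cases}
\]
By induction, $w_i^*\ge w_i$, either $w_i^*=w_i$ or $w_i^*\in S_i$, and distinct events keep their strict order. Indeed, if $w_{i-1}<w_i\le w^*_{i-1}$, then $w^*_{i-1}\in S_{i-1}$, and by \eqref{disj} $w_i^*$ is a strictly larger $i$-slot.

Define $e^*(w,p)=w_i^*$ when $e(w,p)=w_i$, and let $\m^*$ be $\m$ with $e^*$ in place of $e$. The maps $w\mapsto\pos w_i^*\in T_i$ are continuous, and the following hold.
\begin{enumerate}
\item[(P1)] The tuples $e(w)$ and $e^*(w)$ have the same $F$-type. Events at a position $c$ or $c^+$ with $c\in F$ are not moved.
\item[(P2)] For all $G$ and $j$ there is a finite $H\subseteq P_j$ such that the comparisons of $w_1,\dots,w_j$ with $H$ determine those of $w_1^*,\dots,w_j^*$ with $G$.
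\item[(P3)] If $w_i^*\in C$ throughout a clopen set of worlds, then $w_i^*$ takes finitely many values on that set.
\end{enumerate}
The first two follow by induction from Lemma~\ref{rho}(b) and (c). The third follows from compactness, as constants are isolated.

The next lemma says that $e^*$ is a limit of substitution instances of $e$.

\begin{lemma}\label{approx}
For every $G$ there are polynomials $t_p$, $p\in V$, such that the evaluation $e^G(w,p)=t_p(e(w))$ has the following properties. For every $w$, the tuple $e^G(w)$ has the same $G$-type as $e^*(w)$, and its $i$-th event is either $w_i$ or $w_i^*$.
\end{lemma}

\begin{proof}
For $c\in C$, the condition $w_i\le c\le w_i^*$ is clopen and implies $w_i^*\in C$. So by (P3) there are finite sets $G=G_0\subseteq G_1\subseteq\dots\subseteq G_k$ such that $w_i^*\in G_i$ whenever $[w_i,w_i^*]$ meets $G_{i-1}$. Put $w_i'=w_i^*$ if $w_i^*\in G_i$, and $w_i'=w_i$ otherwise. Then $w_i'$ and $w_i^*$ compare in the same way with $G_{i-1}$. Since $w'_{i-1}$ is either $w_{i-1}$ or $w_{i-1}^*\in G_{i-1}$, distinct events keep their strict order. So replacing each $w_i$ by $w_i'$ gives a tuple with the required properties.

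By (P2) there is a finite $H\supseteq G_k$ such that, for each $i$, the $H$-history of $e(w)$ at $w_i$ determines whether $w_i^*\in G_i$ and, if so, its value. Thus the new value of $p$ is given by a stopping rule: wait until $p$ is listed, and then stop at once or at the constant so determined.
\end{proof}

Observe that $t(e^G(w))\le t(e^*(w))$ for every polynomial $t$ over $G$. Also, for a fixed $w$, we have $e^G(w)=e^*(w)$ as soon as $G$ contains those $w_i^*$ that are constants.

\begin{lemma}[Truth lemma]\label{truth}
The model $\m^*$ is total. For every polynomial $t$, the values of $\Box t$ and $\di t$ under $e^*$ equal their values under $e^G$ for all sufficiently large $G$.
\end{lemma}

\begin{proof}
Write $t^*(w)=t(e^*(w))$ and $t^G(w)=t(e^G(w))$. The space $W$ splits into finitely many clopen pieces, on each of which $t^*(w)$ is a fixed constant or is $w_l^*$ for a fixed $l$.

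\emph{The value $\di t$.} By compactness, some $w$ maximizes the position of $\pi\wedge t^*$. For large $G$ we have $t^G\le t^*$ everywhere, with equality at $w$. So $\pi\wedge t^G$ and $\pi\wedge t^*$ have the same upper bounds in $C$. There is a least one because $\m$ is total.

\emph{Existence of $\Box t$.} The set $Z=\{w:t^*(w)<\pi(w)\}$ is closed. Indeed, if $\pi(w)\le w_l^*$, then either $\pi(w)\le w_l$, or $\pi(w)\le s=w_l^*$ for some constant $s$, and these are clopen conditions. If $Z$ is empty, then $\Box t=1$. Otherwise let $w\in Z$ minimize $\lambda=\pos t^*(w)$. We must show that $\lambda$ is not a left limit.

Suppose that it is. Then $t^*(w)=w_l^*$ for some $l$. Let $i$ be least with $\pos w_i^*=\lambda$. For $j\in[i,l]$ the value $w_j^*$ is not a constant, so $w_j^*=w_j$ and $\lambda\in M_j$. Let $G$ contain the constants of $t$ and some $c$ with $w_{i-1}^*\le c<\lambda$. Take $H\subseteq P_{i-1}$ as in (P2), and keep only its members nearest to $w_1,\dots,w_{i-1}$. If $i=1$, take $H=\emptyset$.

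Consider the left task for $\lambda$ and $[i,l]$ whose query describes $w$ over $H$. Take it at a stage $n\in I$ so large that the task exists and $G\subseteq\{c_0,\dots,c_n\}$. This task is retained. The world $w$ qualifies in step 2, so the task selects a world $v$.

By the choice of $H$, the values $v_1^*,\dots,v_{i-1}^*$ compare with $G$ as $w_1^*,\dots,w_{i-1}^*$ do. In particular $v_{i-1}^*\le c\le d<v_i$. Since the positions of $v_i,\dots,v_l$ were marked, these events are not moved. They lie between $d$ and $\lambda$, where there is no member of $G$. Hence the $G$-history of $e^*(v)$ at $v_l$ is that of $e^*(w)$ at $w_l$. It follows that $t^*(v)=v_l<\pi(v)$. As $\pos v_l<\lambda$, this contradicts the choice of $w$.

\emph{Approximation of $\Box t$.} Let $c$ now be the value of $\Box t$ in $\m^*$. For each $l$ consider the clopen set
\[
Z_l=\{v: t^*(v)=v_l^*<c\text{ and }v_l<\pi(v)\}.
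\]
On $Z_l$ we have $v_l<\pi(v)\le v_l^*$, so $v_l^*$ is a slot. By (P3) it takes finitely many values there. Let $G$ contain these values, $c$, and the constants of $t$.

Suppose that $t^G(v)<c\wedge\pi(v)$ for some $v$. Then $t^G(v)<t^*(v)<c$, so $t^G(v)=v_l$ and $t^*(v)=v_l^*$ for some $l$. Thus $v\in Z_l$ and $t^*(v)\in G$. This forces $t^G(v)=t^*(v)$, a contradiction. So $\Box t\ge c$ under $e^G$. If $c<1$, equality holds once $e^G(w)=e^*(w)$ at the minimizing world $w$.
\end{proof}

\begin{lemma}\label{transfer}
The model $\m^*$ validates $L$ and refutes $\varphi$.
\end{lemma}

\begin{proof}
Let $\chi$ be an instance of $\alpha\wedge\Box\alpha$ by polynomials, where $\alpha\in L$. By Lemma~\ref{truth} and induction, for large $G$ all modal subformulas of $\chi$ have the same values under $e^*$ and $e^G$. We may assume that $G$ contains these values and the constants of $\chi$. Evaluating $\chi$ under $e^G$ amounts to evaluating another instance of $\alpha\wedge\Box\alpha$ in $\m$, which gives $1$ at designated worlds. Since $e^G(w)$ and $e^*(w)$ have the same $G$-type, the same holds under $e^*$.

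Next we show by induction that the modal subformulas of $\varphi$ have the same values in $\m$ and $\m^*$. Let $t$ be a polynomial over $F$. By (P1), $t(e(w))\le t(e^*(w))$, and the two values compare in the same way with $F$. So a value $\di t\in F$ is unchanged, and a value $c=\Box t\in F$ does not decrease. If $c<1$, compactness gives a world $w$ with $t(e(w))<\pi(w)$ and $\pos t(e(w))\in\{c,c^+\}$. By (P1), $t(e^*(w))=t(e(w))$, so $\Box t$ does not increase either. Finally, (P1) shows that $\varphi$ still has a value below $1$ at the designated world.
\end{proof}

It remains to discard the constants that are no longer needed. Let $C_I$ consist of $P_k$ and the values in $\m$ of all $\di u$, where $u$ is a polynomial over at most $2k+1$ members of $P_k$. Let $\m_I$ be $\m^*$ with $C_I$ in place of $C$.

\begin{theorem}[Completeness]\label{complete}
Let $L$ be any extension of $\KG$. Then $\varphi\in L$ iff $\varphi$ is validated by every regular model that validates $L$.
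\end{theorem}

\begin{proof}
Given $\varphi\notin L$, carry out the construction above. The following claims are proved in the appendix.

\medskip\noindent\textbf{Claim 1.} \emph{If $t$ is a polynomial with constants in $C_I$, then the values of $\Box t$ and $\di t$ in $\m^*$ belong to $C_I$.}

\medskip\noindent\textbf{Claim 2.} \emph{For some infinite $I$, the trace of $\m_I$ is interpretable in $\langle\omega,<\rangle$.}

\medskip\noindent By Claim 1, $\m_I$ is total and evaluates its formulas as $\m^*$ does. So it validates $L$ and refutes $\varphi$, by Lemma~\ref{transfer}. By Claim 2 it can be taken to be regular.
\end{proof}

\section{Decidability}\label{sec:dec}

Validity in a regular model quantifies over polynomials with arbitrarily many constants. We first show that it can nevertheless be checked.

\begin{lemma}\label{check}
Given an interpretation in $\langle\omega,<\rangle$, one can decide whether it defines the trace of a total model. If it does, validity in that model depends only on the trace and is decidable, uniformly in the interpretation.
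\end{lemma}

\begin{proof}
We express each property by a first-order sentence about $\langle\omega,<\rangle$, whose theory is decidable.

\emph{Traces.} Call a pair $(\tau,\bar c)$ a \emph{condition}, and call it \emph{accepted} if $R_\tau(\bar c)$ holds. Consistency and entailment of conditions, over chains extending $C$, depend only on the order of the constants involved. A trace has the following first-order properties:
\begin{itemize}
\item $C$ is a chain with endpoints $0<1$;
\item accepted conditions are consistent, and one of them describes a designated world;
\item a condition entailed by an accepted one is accepted;
\item for each $c\in C$, each accepted condition is entailed by an accepted condition that decides how all coordinates compare with $c$.
\end{itemize}
Conversely, assume these properties. Since $C$ is countable, each accepted condition extends to a complete profile over $C$ that satisfies only accepted conditions. Realizing all these profiles in one chain $D\supseteq C$ gives a model with the given trace.

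\emph{Totality.} Let $G_n$ be the finite set of constants represented by tuples of numbers at most $n$. Every polynomial is over some $G_n$. A $G_n$-history or $G_n$-profile is coded by its order pattern and boundedly many constants: those nearest to its coordinates and, for a history, the last constant listed. So we can quantify over histories and profiles. The initial segment relation, and the statement that a profile is realized, are first-order in these codes and $n$.

Suppose that a polynomial $t$ stops at the history $h$ on the profile $\ell$. Then its value on the worlds with profile $\ell$ is a variable or constant that can be read from $h$. So statements such as ``some world with profile $\ell$ has $(\pi\Rightarrow t)<d$'' are first-order in $n,\ell,h,d$.

Let $t_h$ stop at $h$ if $h$ occurs, and at $1$ otherwise. Let $u_h$ stop at the first history that is not a proper initial segment of $h$. Any polynomial is the meet of the $t_h$, and the join of the $u_h$, where $h$ ranges over the histories at which it stops. Since $\Box$ preserves finite meets and $\di$ preserves finite joins, the model is total iff $\Box t_h$ and $\di u_h$ exist for all $n$ and $h$. This is first-order.

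\emph{Validity.} Put $\beta=\alpha\wedge\Box\alpha$, with variables $q_1,\dots,q_m$. The formula $\alpha$ fails iff there are
\begin{itemize}
\item a number $n$ and polynomials $t_1,\dots,t_m$ over $G_n$,
\item a constant $c_\psi\in G_n$ and a realized $G_n$-profile $\ell_\psi$ for each modal subformula $\psi$ of $\beta$,
\item a realized designated $G_n$-profile $\ell_0$,
\end{itemize}
such that the following hold when each $q_j$ is read as $t_j$ and each modal subformula $\psi$ as $c_\psi$:
\begin{enumerate}
\item[(1)] $c_{\Box\chi}\wedge\pi\le\chi$ and $\pi\wedge\chi\le c_{\di\chi}$ on every realized profile;
\item[(2)] for each constant $d>c_{\Box\chi}$, some world with profile $\ell_{\Box\chi}$ has $(\pi\Rightarrow\chi)<d$, and for each constant $d<c_{\di\chi}$, some world with profile $\ell_{\di\chi}$ has $\pi\wedge\chi>d$;
\item[(3)] $\beta<1$ on $\ell_0$.
\end{enumerate}
One profile suffices for all $d$ in (2), because there are finitely many $G_n$-profiles. Fix all the data except the polynomials. Then (1)--(3) say that every realized profile $\ell$ satisfies a first-order condition $Good(\ell,h_1,\dots,h_m)$, where $h_j$ is the history at which $t_j$ stops on $\ell$.

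It remains to eliminate the quantifier over polynomials. Let $A\subseteq\{1,\dots,m\}$, let $h$ be a possibly empty history, and let $h_j$, for $j\notin A$, be initial segments of $h$. Let $Win_A(h,(h_j)_{j\notin A})$ say that rules $t_j$, $j\in A$, stopping strictly after $h$, can be chosen so that $Good$ holds on all realized profiles passing through $h$.

For $A=\emptyset$ this is first-order. For $A\ne\emptyset$ it is equivalent to the following statement.
\begin{quote}
Every realized profile through $h$ passes through a proper extension $h'$ of $h$ such that, for some non-empty $A'\subseteq A$, $Win_{A\setminus A'}$ holds at $h'$ with $h_j=h'$ for $j\in A'$.
\end{quote}
For necessity, take the first $h'$ at which one of the rules stops. For sufficiency, take the first suitable $h'$ on each profile, stop the rules in $A'$ there, and continue as $Win_{A\setminus A'}$ provides. These first histories are pairwise incomparable, so the choices are compatible. By induction on $|A|$, each $Win_A$ is first-order. The required polynomials exist iff $Win_{\{1,\dots,m\}}$ holds at the empty history.
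\end{proof}

\begin{theorem}[main]\label{main}
It is decidable, given $\alpha$ and $\varphi$, whether $\varphi\in\KG\oplus\alpha$. The problem is in co-2NEXPTIME.
\end{theorem}

\begin{proof}
By Lemma~\ref{sound} and Theorem~\ref{complete}, $\varphi\notin\KG\oplus\alpha$ iff some regular model validates $\alpha$ but not $\varphi$. By Lemma~\ref{check} this is semidecidable. Derivability is semidecidable as well, so the problem is decidable.

For the bound, let $n=|\alpha|+|\varphi|$. By Lemma~\ref{depth}, a task unfolds into a dependency tree with $2^{\poly(n)}$ nodes. Each node carries a stage and one of $2^{\poly(n)}$ further labels. So in the proof of Claim 2 we have $r\le2^{\poly(n)}$ and $N\le2^{2^{\poly(n)}}$, and the table obtained there has doubly exponential size. Guess such a table.

The formulas defining the trace from the table, and those of Lemma~\ref{check}, have length $2^{\poly(n)}$. Indeed, they consist of case distinctions on order types of polynomially many elements, and of a recursion of depth $m$ over subsets of $\{1,\dots,m\}$. Each of their quantifiers ranges over at most $r$ natural numbers and an index at most $N$. So we must evaluate a statement about $\langle\omega,<\rangle$ of quantifier depth $q\le2^{\poly(n)}$. By the usual Ehrenfeucht--Fra\"iss\'e argument, each number can be sought within $2^q$ of the largest number chosen before it. Exhaustive evaluation therefore takes doubly exponential time.
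\end{proof}

\begin{corollary}
Every finitely axiomatizable extension of $\KG$ is decidable. Inclusion and equality between finitely axiomatized extensions are decidable.
\end{corollary}

The algebraic semantics of $KD45(\mathbf G)$, $\SG$ and $\SG^C$ are, respectively, the pseudomonadic G\"odel algebras \cite{BCR}, the prelinear monadic Heyting algebras \cite{CR} and the monadic G\"odel algebras \cite{CCDR}.

\begin{corollary}
Every finitely based subvariety of one of these three varieties has a decidable equational theory.
\end{corollary}

Finally, we show that a single extension can be much harder than in the classical case.

\begin{theorem}\label{hard}
Some finitely axiomatizable extension $L_0$ of $\SG$ is coNEXPTIME-hard.
\end{theorem}

\begin{proof}
Let $\Theta$ be a Boolean formula in four $n$-tuples of variables. A \emph{solution} is a pair of maps $f,g\colon\{0,1\}^n\to\{0,1\}^n$ such that $\Theta(\xi,f(\xi),\eta,g(\eta))$ holds for all $\xi,\eta$. The existence of a solution is NEXPTIME-hard, by reduction from tiling a grid of side $2^n$ \cite{BGG}. There $\xi$ and $\eta$ name cells, $f$ and $g$ assign tiles, and $\Theta$ says that equal cells get equal tiles, adjacent cells get matching tiles, and the initial condition is met.

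A \emph{block of kind $(m,m')$} uses variables $v,y,z,x_1,\dots,x_m,x'_1,\dots,x'_{m'}$ and the formulas
\[
a=\Box(\neg v\vee x_m),\quad b=\Box(\neg v\vee x'_{m'}),\quad c=\di(\neg\neg v\wedge x_1'),\quad\theta=\Box y .
\]
Its \emph{condition} is $a<b=\di(\neg\neg v\wedge x_1)<c\le\theta$. Reading chains of $\prec$ as conjunctions, let $B$ be
\begin{align*}
&(\theta\prec y)\wedge(a\prec z\prec c)\wedge((z\prec b)\vee(b\prec z))\\
&\quad\wedge\bigl(\neg v\vee(a\prec x_1\prec\dots\prec x_m\prec b\prec x'_1\prec\dots\prec x'_{m'}\prec c)\bigr).
\end{align*}
The \emph{bit} of a world in the block is $0$ if $z<b$ and $1$ if $z>b$. For a further variable $u$ put
\[
\Pi(u)=\di(a\prec u),\quad\Pi_0(u)=\di((a\prec u)\wedge(z\prec b)),\quad\Pi_1(u)=\di((a\prec u)\wedge(b\prec z)).
\]
When they exceed $\theta$, these values are the possibility degrees of the set $\{u>a\}$ and of its parts with bit $0$ and bit $1$.

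Let $L_0$ be $\SG$ with three further axioms. Each of them forbids under $B$ the conjunction of the block condition, $\Pi(u)>\theta$, and one of the following:
\begin{itemize}
\item[(X)] for kind $(2,4)$: $\Pi_i(u)\ne\Pi(u)$ for some $i$;
\item[(Y)] for kind $(3,3)$: $\Pi(u')=\Pi(u)$ and, for some $i$, $\Pi_i(u)\le\theta$ or $\Pi_i(u)\ne\Pi_i(u')$;
\item[(Z)] for kind $(4,2)$: $\Pi_0(u)=\Pi_1(u)$.
\end{itemize}

Given $\Theta$, take $n$ blocks of each of these kinds, in this order, sharing only the variables $v$ and $y$. Index their formulas by $j=1,\dots,3n$. Their bits will represent $\xi$, $\eta$ and $g(\eta)$. Further variables $q_1,\dots,q_n$ represent $f(\xi)$, with bit $1$ meaning $q_i>a_{n+1}$.

Put $\Theta$ in negation normal form. Obtain $\Theta'$ by replacing each literal with the appropriate formula among $b_j\prec z_j$, $z_j\prec b_j$, $a_{n+1}\prec q_i$ and $q_i\to a_{n+1}$. Let $\varphi_\Theta$ forbid, under $\chi=\bigwedge_jB_j\wedge(\neg\neg v\vee\Theta')$, the conjunction of all the block conditions and
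\[
0=a_1<b_1<c_1<a_2<\dots<c_{3n}=\theta<\di\neg v .
\]
This specifies a single order type, so $\varphi_\Theta$ is computable in polynomial time. The theorem follows from two claims proved in the appendix.

\medskip\noindent\textbf{Claim 3.} \emph{If $\Theta$ has a solution, then $\varphi_\Theta\notin L_0$.}

\medskip\noindent\textbf{Claim 4.} \emph{If $\varphi_\Theta\notin L_0$, then $\Theta$ has a solution.}
\end{proof}

\section{Conclusions}\label{sec:concl}

Once modal values are rounded to a set of constants, the possibilistic semantics of \cite{RTEG} covers all axiomatic extensions of $\KG$, and finitely described models suffice. As a result, the classical decidability theorem carries over to all finitely axiomatizable extensions. The hypothesis of finite axiomatizability cannot be dropped, and the finite model property and the coNP bound both fail.

Three problems remain open. The first is to close the gap between Theorems~\ref{main} and~\ref{hard}. The second is to replace $\KG$ by $K5(\mathbf G)$. The third is to add an involutive negation, as proposed in \cite{RTEG}. Our argument does not apply directly to that language, because its formulas are no longer stopping rules.

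\section*{Appendix}

\noindent\textbf{Claim 1 from Theorem~\ref{complete}.} \emph{If $t$ is a polynomial over $G\subseteq C_I$, then the values of $\Box t$ and $\di t$ in $\m^*$ belong to $C_I$.}

\begin{proof}
Put $T=\bigcup_iT_i$ and $t^*(w)=t(e^*(w))$. The position of $t^*(w)$ always lies in $G\cup T$. If $\Box t=c<1$, the proof of Lemma~\ref{truth} gives a world where this position is $c$ or $c^+$. Hence $c\in G\cup P_k$.

Now let $\di t=c$, and suppose that $c\notin G\cup P_k$. Then $c^-$ and $c$ lie outside $G\cup T$. Let $w$ maximize the position of $\pi\wedge t^*$. This position is $c^-$ or $c$, so $t^*(w)>c$ and $\pos\pi(w)\in\{c^-,c\}$.

By Lemma~\ref{rho}, $T$ has a greatest member below $c$, and this member is not a right limit. So it is $a$ or $a^-$ for some $a\in P_k$, and $a<c$. No postponed event of any world lies in $(a,c]$.

By (P2), choose a finite $H\subseteq P_k$ containing $a$ that serves for $G\cup\{a\}$ and for all $j$. Let $U$ be the set of worlds $v$ such that $e(v)$ and $e(w)$ have the same $H$-history at $a$. For $v\in U$, the tuples $e^*(v)$ and $e^*(w)$ have the same $(G\cup\{a\})$-history at $a$, and therefore the same $(G\cup\{a,c\})$-history at $c$. So $t^*(v)>c$, which forces $\pi(v)\le c$.

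Let $u$ be the stopping rule with value $1$ on $U$ and value $a$ elsewhere. It needs only $a$ and the at most $2k$ members of $H$ nearest to the events of $w$. Since $w\in U$, we get $\di u=c$ in $\m$. Thus $c\in C_I$.
\end{proof}

\noindent\textbf{Claim 2 from Theorem~\ref{complete}.} \emph{For some infinite $I$, the trace of $\m_I$ is interpretable in $\langle\omega,<\rangle$.}

\begin{proof}
Consider all tasks, whatever their support. Name each mark and each constant of a task by that task and an index. Name each value $\di u$ in $C_\omega$ by the form of $u$ and the names of its constants. The support of a name is the union of the supports of the tasks in it. By Lemma~\ref{depth} there are $r$ and $N$ such that supports have at most $r$ elements and each is the support of at most $N$ names. So the names can be listed as $f_j(\sigma)$, with $j\le N$ and $\sigma\subseteq\omega$ of size at most $r$, where some entries are undefined.

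Consider the following finitely many relations on these entries:
\begin{itemize}
\item being defined, naming a constant, naming an $i$-mark, and naming an $i$-slot;
\item belonging to the same task, and the order of the named positions;
\item for each form of a profile, the relation on $5k+2$ names which says that some world of $\m$ has this profile relative to the named positions. Here a coordinate counts as equal to a cut if it lies in that cut.
\end{itemize}
None of them depends on $I$. By Ramsey's theorem there is an infinite $I$ such that, for supports contained in $I$, each relation depends only on the indices $j$ of its arguments and the relative order of the numbers in their supports. So the structure $\mathfrak N$ of names with support in $I$ is given by a finite table, and is interpretable in $\langle\omega,<\rangle$.

It remains to define the trace of $\m_I$ in $\mathfrak N$. The sets $C_I$, $M_i$, $S_i$ and the order are definable. Given a world $w$, let $b_i\le\pos w_i\le b_i'$ be the nearest members of the closed set $T_i$, and let $o_i=\pos w_i^*\in T_i$. Suppose that we know the profile of $w$ in $\m$ relative to these $3k$ positions and to $2k+2$ constants $\bar c$. Then a first-order formula of $\mathfrak N$ can check the following, with $o_0=0$:
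\begin{itemize}
\item either $b_i=\pos w_i=b_i'\in T_i$, or $b_i<\pos w_i<b_i'$ with $b_i,b_i'$ consecutive in $T_i$;
\item $o_i=\rho_i(\max(\pos w_i,o_{i-1}))$, by following the definition of $\rho_i$.
\end{itemize}
Moreover, $w_i^*=o_i$ if $o_i$ is a constant, and $w_i^*=w_i$ otherwise. So these data determine the profile of $w$ over $\bar c$ in $\m_I$. We therefore define $R_\tau(\bar c)$ by quantifying existentially over the $b_i,b_i',o_i$ and taking a finite disjunction over profiles. The defining formulas depend only on $k$.
\end{proof}

\noindent\textbf{Claim 3 from Theorem~\ref{hard}.} \emph{If $\Theta$ has a solution, then $\varphi_\Theta\notin L_0$.}

\begin{proof}
Let $f,g$ be a solution. Take the constants
\[
0=\gamma_0<\dots<\gamma_{9n}<\delta_{0\dots0}<\dots<\delta_{1\dots1}<1,
\]
with the $\delta_\eta$ in lexicographic order. Call the open intervals of $D$ between consecutive constants \emph{gaps}. Block $j$ uses the two gaps between $\gamma_{3j-3}$ and $\gamma_{3j-1}$. The worlds are as follows.
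\begin{itemize}
\item There is one designated world $o$, with $\pi=v=q_i=1$. Its variables $x_1,\dots,x_m$ of block $j$ increase within the first gap of that block, and $x'_1,\dots,x'_{m'}$ increase within the second. It has $z_j=x_1$, and $y$ in the gap below $\gamma_{9n}$.
\item For all $\xi,\eta$ there is a world $(\xi,\eta)$ with $\pi=\delta_\eta$ and $v=0$. It gives value $1$ to $y$ and to all $x_i,x_i'$. Its $z_j$ lies in the first or second gap of block $j$, according to the $j$-th bit of the string $\xi\,\eta\,g(\eta)$. Its $q_i$ is $\gamma_{3n}$ or $1$, according to the $i$-th bit of $f(\xi)$.
\end{itemize}
This model is total because $C$ is finite, and it validates $\SG$ because $\pi(o)=1$. The formula $\chi$ has value $1$ everywhere, and $\varphi_\Theta$ fails.

Suppose that an instance of one of the three axioms fails. We use the letters of the axiom for the values of the instance. Since $\theta<1$, some world has $y<\pi$ and $\pos y\in\{\theta,\theta^+\}$. As $\Box B>\theta$, the conjunct $\theta\prec y$ excludes $y=\theta$ at that world. So the gap above $\theta$ contains the value of a variable, and $\theta<\gamma_{9n}$. Hence all worlds have $\pi>\theta$ and $B>\theta$. By downward induction along the chains, $B$ then holds at every world with $\prec$ read as $<$.

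The equation $a=\Box(\neg v\vee x_m)$ now gives a world with $x_1<\dots<x_m$ in the gap above $a$. The equation $b=\di(\neg\neg v\wedge x_1)$ gives a world with $x_1<\dots<x_m$ in the gap below $b$. Only $o$ has two values in one gap. So both worlds are $o$, and $(a,b)$ is a gap in which $o$ has at least $m$ values. Likewise $(b,c)$ is a gap in which $o$ has at least $m'$ values. The three kinds are incomparable, and consecutive blocks are separated by unused gaps. So $(a,b)$ and $(b,c)$ are the gaps of a block $j$ of the same kind as the axiom. At each world $(\xi,\eta)$ we must have $z=z_j$, since no other value is available in these gaps.

Let $U=\{u>a\}$. As $\theta<\Pi(u)<1$, the set $U$ is non-empty and omits $o$. Since $u$ is a stopping rule, membership of $(\xi,\eta)$ in $U$ depends only on the first $j-1$ bits of $\xi\,\eta\,g(\eta)$. We now check the three kinds.
\begin{itemize}
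\item For (X), we get $\Pi(u)=\Pi_0(u)=\Pi_1(u)=\delta_{1\dots1}$.
\item For (Y), let $\sigma$ be the greatest prefix of $\eta$ of length $j-n-1$ occurring in $U$. Then $\Pi(u)=\delta_{\sigma1\dots1}$ and $\Pi_i(u)=\delta_{\sigma i1\dots1}$. So $\Pi_i(u)$ exceeds $\theta$ and is determined by $\Pi(u)$. The same applies to $u'$.
\item For (Z), worlds with different $j$-th bits have different $\eta$, and hence different $\pi$. So $\Pi_0(u)\ne\Pi_1(u)$.
\end{itemize}
In each case the forbidden situation does not occur, a contradiction. So the model validates $L_0$.
\end{proof}

\noindent\textbf{Claim 4 from Theorem~\ref{hard}.} \emph{If $\varphi_\Theta\notin L_0$, then $\Theta$ has a solution.}

\begin{proof}
By Lemma~\ref{start}, take a total model of $L_0$ refuting $\varphi_\Theta$. Put $\mu=\di\neg v$, so that $\theta<\mu<\Box\chi$. Each formula used for a literal has value $1$ where the literal is true, and value at most $b_j$ or $a_{n+1}$, respectively, elsewhere.

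We consider formulas $u$ that are conjunctions of $\neg v$ with such literal formulas, or disjunctions of such conjunctions. They satisfy $\di u\le\mu$. Suppose that $u$ mentions only bits of blocks before $j$ and, if $j>n$, bits of the $q_i$. Then $a_j\prec u$ equals $u$. So the axiom for block $j$ applies to $u$, with $\Pi(u)=\di u$.

Let $u_\xi$ say that $v=0$ and that the first $n$ bits are $\xi$. By (X) and induction on the number of bits, $\di u_\xi=\mu$ for every $\xi$. Since $\di$ preserves joins, we can choose $f(\xi)$ so that this value remains $\mu$ when we also require the $q_i$ to spell $f(\xi)$. Let $u_{\xi,\eta}$ require in addition that the next $n$ bits are $\eta$. By (Y) and induction, $\di u_{\xi,\eta}$ exceeds $\theta$ and does not depend on $\xi$. Call this value $\mu_\eta$.

Every world with $\pi>\theta$ has $\chi>\theta$, and so has a bit in every block. Hence we can choose $g_\xi(\eta)$ so that the value remains $\mu_\eta$ when we also require the last $n$ bits to be $g_\xi(\eta)$. Suppose that $g_\xi(\eta)$ and $g_{\xi'}(\eta)$ differ in some block. Then $u=u_{\xi,\eta}\vee u_{\xi',\eta}$ has $\Pi_0(u)=\Pi_1(u)=\mu_\eta$ in that block, contrary to (Z). So $g(\eta):=g_\xi(\eta)$ does not depend on $\xi$.

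For all $\xi,\eta$ there is thus a world with $v=0$ and $\pi>\theta$ whose bits are $\xi,f(\xi),\eta,g(\eta)$. At this world $\Theta'>\theta$, so $\Theta(\xi,f(\xi),\eta,g(\eta))$ holds.
\end{proof}

\end{document}
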